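\documentclass[pra,a4paper,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Universal quantum computation with hot trapped ions that never leave the decoherence-free subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a universal set of gates for encoded trapped-ion qubits that preserves the decoherence-free subspace exactly and at every instant, so that its error does not depend on the strength or spectrum of the collective noise. We show that no scheme based on driving spin flips of individual ions has this property. The basic gate is a $\sqrt{\mathrm{SWAP}}$ produced by the free rotation of two identical ions in an isotropic trap. It requires neither ground-state cooling nor the Lamb-Dicke regime. For the full three-dimensional Coulomb problem, we prove that its error is exponentially small throughout a large region of motional phase space.
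\end{abstract}
\maketitle

\section{Introduction}

Quantum information can be defended against noise by correcting errors after they occur, or by storing it in states to which the noise does not couple. The second strategy leads to decoherence-free subspaces (DFS's) \cite{DFS}. Under collective dephasing the qubits couple to their environment only through $\hat S^z=\frac12\sum_n\hat\sigma^z_n$, and the kernel $\mathbb V$ of $\hat S^z$ is protected. A logical qubit $i$ is then stored in two ions as $\ket{0_{L_i}}=\ket{0_{i_1}1_{i_2}}$ and $\ket{1_{L_i}}=\ket{1_{i_1}0_{i_2}}$ \cite{KMW}. If all three components of the total spin couple to the environment, one uses states of total spin zero, with four ions per logical qubit \cite{Kempe}.

Aolita, Davidovich, Kim and H\"affner \cite{Aolita} classified the two-body spin Hamiltonians that preserve the pair code. They also proposed a universal set of laser gates that tolerates thermal motion within the Lamb-Dicke regime. A universal set following their proposal was realized in Ref.~\cite{Monz}, and the encoding continues to yield long-lived memories \cite{Memory}. The protection during the gates is only partial, however. Diagonal gates can be made without leaving $\mathbb V$ \cite{Diagonal}, but the non-diagonal gates of Refs.~\cite{KMW,Aolita,Monz,Brown} pass through states in which one spin has been flipped. Since then, gates without ground-state cooling have exceeded $99.99\%$ fidelity \cite{Hughes}, and there are several designs that go beyond the Lamb-Dicke approximation \cite{BeyondLD}. All of these couple individual spins to the motion, and we will see that this makes the exit from $\mathbb V$ unavoidable.

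Two known mechanisms are of a different kind. One is the magnetic dipole interaction between ions, whose strength is in the millihertz range \cite{Kotler}. The other, which is the closest precedent of this work, is due to Roos {\it et al.} \cite{Roos}. They pointed out that an adiabatic splitting of the orientation of a two-ion crystal could yield a $\sqrt{\mathrm{SWAP}}$ gate through particle exchange alone. Their protocol assumes that the relative motion is in its ground state, and its gate angle is a dynamical phase that has to be calibrated. Freely rotating two-ion crystals have since been prepared, with tests of exchange statistics in view \cite{Urban,Glikin}.

In this paper we obtain universality, exact protection and tolerance to hot motion together, and remove the Lamb-Dicke condition of Ref.~\cite{Aolita}. To our knowledge no earlier gate set based on the ions' motion does so. The work has two parts. Section~\ref{general} extends the classification of Ref.~\cite{Aolita} to Hamiltonians that include the motion, and reduces exactly protected computation to one spin-independent gate. Section~\ref{ions} contains the main result: a realization of that gate with hot ions, and a non-perturbative bound on its error, Eq.~(\ref{main}).

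The gate uses a fractional revival \cite{Revival}, as does the Kerr gate for cat qubits \cite{Cat}. Its angle is fixed by the parity of an integer, in the spirit of the protected gate of Ref.~\cite{BKP}. What is new is an arrangement in which this parity is the exchange parity for every motional state, and the proof that vibrations do not spoil it. The price is a gate time of milliseconds, the need for ion transport, and a demanding trap, as discussed in Sec.~\ref{sens}. We conclude in Sec.~\ref{concl}.

\section{General dynamics for exactly protected computation}
\label{general}

\subsection{Labeled ions: only diagonal gates are protected}
\label{nogo}

Consider an even number of ions that keep their labels, with $\hbar=1$ and
\begin{equation}
\hat H=\hat H_d(t)+\hat H_f(t),\quad
\hat H_f=\sum_n\hat\sigma_n^+\otimes\hat A_n(t)+{\rm h.c.}
\label{class}
\end{equation}
Here $\hat H_d$ is any Hamiltonian that commutes with every $\hat\sigma^z_n$. It includes the trap, the Coulomb repulsion and all $\hat\sigma^z$-dependent forces. The $\hat A_n$ are arbitrary motional operators with $\sum_n\|\hat A_n(t)\|\le\Omega$. For laser driving they are sums of terms $\Omega_n(t)e^{i{\bf k}\cdot\hat{\bf r}_n}$, so no Lamb-Dicke expansion is involved.

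Start from a computational basis state $\ket b\in\mathbb V$ and any motional state. Let $p_{\rm out}$ be the probability of being outside $\mathbb V$, and $p_{\rm flip}$ that of being in a basis state of $\mathbb V$ other than $\ket b$. Then
\begin{equation}
\sqrt{p_{\rm flip}(T)}\le\Omega\int_0^T\sqrt{p_{\rm out}(t)}\,dt .
\label{leak}
\end{equation}
To see this, purify the motional state, let $\hat Q$ project onto $\mathbb V$, and put $\hat Q'=\hat Q-\ket b\langle b|$. Since $\hat Q\hat H_f\hat Q=0$,
\begin{equation}
i\partial_t\hat Q'\Psi=\hat H_d\hat Q'\Psi+\hat Q'\hat H_f(1-\hat Q)\Psi .
\end{equation}
The first term preserves the norm, and integrating the second gives (\ref{leak}). An evolution that stays in $\mathbb V$ is therefore diagonal. Reordering the ions along definite paths only adds permutations of the basis states, which is not enough for universality.

The noise does take advantage of the exit. Add white collective dephasing, $-\Gamma[\hat S^z,[\hat S^z,\hat\rho]]$, to the equation of motion. The block $\hat X=(1-\hat Q)\hat\rho\hat Q$ is damped at a rate of at least $\Gamma$, and is driven by a term of trace norm at most $2\Omega$. Hence $\|\hat X\|_1\le2\Omega/\Gamma$. The population of $\ket b$ changes at a rate of at most $2\Omega\|\hat X\|_1$, so
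\begin{equation}
p_{\rm flip}(T)\le4\Omega^2T/\Gamma .
\label{zeno}
\end{equation}
Every non-diagonal gate generated by (\ref{class}), whatever its pulse shape, thus fails in sufficiently strong collective noise.

\subsection{Identical ions: the exchange gate}
\label{exchange}

The way around Eq.~(\ref{leak}) is that identical ions carry no labels other than their positions. Let ${\bf r}={\bf r}_1-{\bf r}_2$, let $\hat\Pi$ be the inversion ${\bf r}\to-{\bf r}$, and let $\hat P$ swap the two internal states. A crystal aligned with the $x$ axis is in a state
\begin{equation}
\Psi=\tfrac1{\sqrt2}(1+\eta\hat\Pi\hat P)\,\psi\otimes\xi ,
\label{sym}
\end{equation}
where $\eta=\pm1$ for bosons or fermions and the motional state $\psi$ is supported in $x>0$. The two qubits are those of the right and the left ion, and their state $\xi$ may be entangled with other qubits. At any time, the joint state of these qubits and the motion is $\sqrt2\,\hat 1_+\Psi$, where $\hat 1_\pm$ projects onto $\pm x>0$. We let $\psi$ include the center of mass and a purifying system, so mixed motional states are covered.

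Suppose that a spin-independent evolution factorizes, up to a phase, as
\begin{equation}
\hat U=e^{i\pi\hat\Pi/4}\,\hat V,\qquad[\hat V,\hat\Pi]=0 .
\label{factor}
\end{equation}
On physical states $\hat\Pi=\eta\hat P$. The first factor therefore acts as
\begin{equation}
\hat G=e^{i\eta\pi\hat P/4},
\end{equation}
which is a square root of SWAP up to a phase. The final state is
\begin{equation}
\sqrt2\,\hat 1_+\hat U\Psi=\hat 1_+\hat V\psi\otimes\hat G\xi+\eta\,\hat\Pi\hat 1_-\hat V\psi\otimes\hat P\hat G\xi .
\end{equation}
Only the second term has a component orthogonal to $\hat G\xi$. For every $\xi$, the fidelity of the qubits thus obeys
\begin{equation}
1-\mathcal F\le\epsilon^2,\qquad\epsilon\equiv\|\hat 1_-\hat V\psi\| .
\label{eps}
\end{equation}
The motion need not return to its initial state. The operator $\hat V$ may displace and deform it at will, provided that it does not turn the crystal past the plane $x=0$.

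\subsection{Computation in the DFS: two universal sets}

Suppose that $\hat G$ can be applied to any two ions, and that the qubit frequency of a single ion can be shifted. On a pair, $\hat P=\hat\sigma^x_{L_i}$ and $\hat\sigma^z_{i_1}=\hat\sigma^z_{L_i}$. Since $\hat G^{-1}=\hat\sigma^z_{L_i}\hat G\hat\sigma^z_{L_i}$, we can conjugate $z$ rotations into $y$ rotations, which gives all of SU(2).

For two pairs we use the construction known from quantum dots \cite{LD}. With $a=i_1$ and $b=j_1$, the operators $\hat P_{ab}$ and $\hat\sigma^z_a\hat P_{ab}\hat\sigma^z_a$ commute and add up to $1+\hat\sigma^z_a\hat\sigma^z_b$. Hence
\begin{equation}
\hat\sigma^z_a\hat G_{ab}\hat\sigma^z_a\hat G_{ab}=e^{i\eta\pi(1+\hat\sigma^z_{L_i}\hat\sigma^z_{L_j})/4},
\end{equation}
which is maximally entangling. This takes two two-ion operations, against five in the re-coupling scheme of Ref.~\cite{Aolita}. As in that scheme, the four ions must see the same noise.

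The complete Hamiltonian, motion included, commutes with $\hat S^z$ throughout. The state is therefore annihilated at all times by any coupling $\hat S^z\otimes\hat{\mathcal B}(t)$ to a bath. In contrast with Eq.~(\ref{zeno}), the output is exactly independent of $\hat{\mathcal B}(t)$. This holds for any choice of qubit levels, including clock states, and remains true when $\epsilon\ne0$.

With the four-ion code the frequency shifts can be dropped. On three ions $a,b,c$, permutations act trivially for spin $3/2$ and through a two-dimensional representation for spin $1/2$. In the latter, $\hat G_{ab}$ and $\hat G_{bc}$ are quarter turns about axes $120^\circ$ apart. In a proper closed subgroup of SO(3), quarter-turn axes are parallel or perpendicular, so these two gates generate a dense subgroup.

Taking group commutators, the closure of the gate group contains every SU(2) operation on this representation that acts trivially for spin $3/2$. Its Lie algebra thus contains $i(\hat P_{ab}-\hat P_{bc})$, and by addition all differences of swaps. The sum of all swaps is a constant on the space of total spin zero, so every $e^{i\phi\hat P_{ab}}$ can be approximated there up to a phase. These operations are known to be universal for the four-ion code \cite{Kempe}. The resulting gates apply no field to the qubits, and are immune to collective noise along all three axes.

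\section{Implementation with hot trapped ions}
\label{ions}

We consider two ions of mass $M$ in an isotropic harmonic trap of frequency $\omega$. The center of mass separates exactly, and its state is arbitrary. Define the equilibrium distance $d$, the rotational constant $B$ and the ratio $\Lambda$ by
\begin{equation}
d^3=\frac{e^2}{2\pi\varepsilon_0M\omega^2},\quad B=\frac{\hbar}{Md^2},\quad\Lambda=\frac\omega B .
\end{equation}
For atomic ions $\Lambda\sim10^5$. We measure lengths in units of $d$, energies in $\hbar B$ and times in $1/B$.

The relative motion has the exact Hamiltonian $\hat H=\hat L^2+\hat K$. In the sector $\hat L^2=s=l(l+1)$, the operator $\hat K$ acts on reduced radial functions as $\hat p^2+w_s(r)$, with $\hat p=-i\partial_r$ and
\begin{align}
w_s(r)&=\tfrac12\Lambda^2U(r)+s(r^{-2}-1),\\
U(r)&=\frac{r^2}2+\frac1r-\frac32=\frac{(r-1)^2(r+2)}{2r}.
\end{align}
It describes the stretch mode, whose low levels are spaced by about $\sqrt3\Lambda$.

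\subsection{The gate: free rotation}
\label{gate}

The crystal is held by a weak rotating quadrupole, as in Ref.~\cite{Urban}, with angular momentum near a positive integer $l_c$. It is released while pointing along $x$, and recaptured after a time $t$ close to
\begin{equation}
t_c=\frac{\pi l_c}{2l_c+1}.
\end{equation}
We treat release, recapture, transport and frequency shifts as ideal, and analyze the free evolution without approximation. The identities
\begin{align}
t_c\,l(l+1)&=\frac\pi2l^2-\pi\frac{(l-l_c)^2-l_c^2}{4l_c+2},\\
e^{-i\pi l^2/2}&=e^{-i\pi/4}e^{i\pi(-1)^l/4},
\end{align}
together with $\hat\Pi=(-1)^{\hat l}$, show that $e^{-it\hat H}$ has the form (\ref{factor}). The remaining factor is $\hat V=\hat R\hat C$, where
\begin{equation}
\hat C=e^{i\pi(\hat l-l_c)^2/(4l_c+2)},\quad
\hat R=e^{-it\hat K}e^{i(t_c-t)\hat L^2}.
\end{equation}
The operator $\hat C$ is a mild spreading of the wave packet about its center. All the effects of vibration, centrifugal distortion and mistiming are in $\hat R$.

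Isotropy is what allows the ions to be hot. The revival of a planar rotor would give the square root of a half turn about $z$. A half turn equals $\hat\Pi$ times the reflection $z\to-z$, so each phonon in the out-of-plane mode would reverse the sign of the gate angle. In the isotropic trap those phonons are counted in $l$.

Our main result is the following. Let $\Lambda\ge4\times10^4$, $0<E\le\Lambda^{3/2}/3$ and $0<t\le1.6$. Let $l_0$ and $\lambda$ be positive integers with $N\equiv l_0+2\lambda\le3\sqrt\Lambda$, and let $m>0$. Put $t_*=t_c/(1+3E/4\Lambda^2)$ and
\begin{align}
y&=\frac N{\Lambda^2}(2.4E+11\Lambda+22N^2)+2.1N|t-t_*|,\label{y}\\
\delta&=3\Big(\frac N\lambda+\frac2m\Big)e^{-m\lambda/2}+\Lambda^2e^{-\Lambda/500}.\label{delta}
\end{align}
{\it For an arbitrary motional state $\psi$, let $p_1$ be the probability that $l\ge l_0$ or $K>E$. Let $p_2$ be the probability, in the state $\hat C\psi$, that $\bf r$ makes an angle larger than $\theta_0$ with the positive $x$ axis. If $\theta_0+y+m\le\pi/2$, the free evolution implements $\hat G$ with $1-\mathcal F\le\epsilon^2$, where}
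\begin{equation}
\epsilon\le(1+\delta)\big(2\sqrt{p_1}+\sqrt{p_2}\big)+\delta .
\label{main}
\end{equation}

The motional state enters only through the two tail probabilities. Likewise, a timing error only uses up part of the available angle, instead of producing an over-rotation of the qubits. Section~\ref{scaling} gives a version that refers to $\psi$ alone.

To prove (\ref{main}) we show that, at low energy, $\hat R$ turns the crystal by at most $y+m$. We first localize the radial eigenfunctions, then continue $\hat R$ to complex angular momentum, and finally convert analyticity into a bound on the angle.

\subsection{Radial motion: localization}

Let $l<l_0$, and let $\varphi$ be a real normalized radial eigenfunction of $\hat K$ with eigenvalue $\kappa\le E$. We extend it by zero to $r<0$. Our assumptions give $\kappa\ge-s$ and $\|\varphi'\|^2\le E+s\le\Lambda^2/400$. Since $U\ge(r-1)^2/2$, comparison with a harmonic oscillator shows that there are at most $\Lambda$ such eigenfunctions for each $l$. Write $\epsilon_0=e^{-\Lambda/500}$.

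We use Agmon's method \cite{Agmon}. Let $\gamma(r)$ vanish for $|r-1|\le0.1$, grow with slope $\Lambda/20$ up to $|r-1|=0.14$, and equal $\Lambda/500$ beyond. Integration by parts gives
\begin{equation}
\int\Big\{[(e^\gamma\varphi)']^2+(w_s-\kappa-\gamma'^2)e^{2\gamma}\varphi^2\Big\}dr=0 .
\end{equation}
The region $|r-1|\le0.1$ contributes at least $-\Lambda^2/400$. Outside it $U\ge0.014$, so $w_s-\kappa\ge0.0045\Lambda^2>\gamma'^2$. The norms on $|r-1|\ge0.14$ therefore satisfy
\begin{equation}
\|\varphi\|_{\rm tail}\le\epsilon_0,\qquad\|\varphi'\|_{\rm tail}\le\Lambda\epsilon_0/20 .
\label{tail}
\end{equation}

Let $\zeta$ be a piecewise quadratic cutoff, equal to one for $|r-1|\le0.14$ and zero for $|r-1|\ge0.15$, with $|\zeta'|\le200$ and $|\zeta''|\le4\times10^4$. Then
\begin{equation}
\|(\hat p^2+w_s-\kappa)\zeta\varphi\|=\|2\zeta'\varphi'+\zeta''\varphi\|\le21\Lambda\epsilon_0 .
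\label{quasi}
\end{equation}

We also need localization in momentum. Put $\mu=|\varphi|+5|\varphi'|/\Lambda$. By (\ref{tail}) there are points $r_\pm$ with $0.14\le\pm(r_\pm-1)\le0.15$ and $\mu(r_\pm)\le13\epsilon_0$. The Cauchy-Schwarz inequality gives $\int_{r_-}^{r_+}\mu\,dr<1$.

The function $\varphi$ continues analytically to the rectangle $r_-\le\re r\le r_+$, $|\im r|\le0.05$. There $|U|\le0.047$, and hence $|w_s-\kappa|\le\Lambda^2/25$. The differential equation then gives $\mu(r+ih)\le\mu(r)e^{\Lambda|h|/5}$. For $|k|>\Lambda/4$, we move the Fourier integral to the side of the rectangle on which $e^{-ikr}$ decays. With $k'=|k|-\Lambda/5$, this yields
\begin{equation}
\Big|\int_{r_-}^{r_+}\varphi\,e^{-ikr}dr\Big|\le\frac{26\epsilon_0}{k'}+e^{-k'/20}.
\end{equation}
Let $\hat\Theta$ project onto $|p|\le\Lambda/4$. Plancherel's theorem and (\ref{tail}) now give
\begin{equation}
\|(1-\hat\Theta)\varphi\|\le2\epsilon_0 .
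\label{mom}
\end{equation}

\subsection{Rotation-vibration coupling: complex angular momentum}

Let $\nu$, which is physically $l+1/2$, range over the rectangle $|\re\nu|\le N$, $|\im\nu|\le\lambda$. Put $s=\nu^2-1/4$, and introduce the centrifugal stretching
\begin{equation}
a=\frac{4s}{3\Lambda^2}\equiv a_1+i\beta .
\end{equation}
Because $\lambda\le(N-1)/2$,
\begin{equation}
|a|\le\alpha\equiv\frac{5N^2}{3\Lambda^2}<10^{-3},\quad
|\beta|\le\frac{8N|\im\nu|}{3\Lambda^2}\le\frac{12}\Lambda .
\label{abound}
\end{equation}
On $L^2(\mathbb R)$ define
\begin{align}
\hat k(\nu)&=\hat p^2+1_{\{|r-1|\le0.151\}}\,w_s(r+a),\\
\Phi(z)&=e^{-itz}g(z),\quad g(z)=\tfrac12\,{\rm erfc}\frac{z-E-\Lambda}{\sqrt{500\Lambda}},\\
\hat u(\nu)&=e^{i(t_c-t)s}\,\hat\Theta e^{-ia\hat p}\,\Phi\big(\hat k(\nu)\big)\,e^{ia\hat p}\hat\Theta .
\end{align}
The potential in $\hat k$ is bounded and analytic in $\nu$. The operator $\Phi(\hat k)$ is given by a Cauchy integral around a half strip, along which $\Phi$ decays as a Gaussian. Thus $\hat u$ is analytic and even in $\nu$, and $\|\hat u\|\le1$ for real $\nu$.

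We first check that $\hat u$ reproduces $\hat R$. For $\nu=l+1/2$, the self-adjoint operator $e^{-ia\hat p}\hat ke^{ia\hat p}$ acts on $\zeta\varphi$ as $\hat p^2+w_s$. On the real axis $|\Phi'|\le2$, and $1-g(\kappa)\le\epsilon_0$. Equations (\ref{tail}), (\ref{quasi}) and (\ref{mom}) then give $\|(\hat u-\hat R)\varphi\|\le43\Lambda\epsilon_0$. Allowing for superpositions of at most $\Lambda$ eigenfunctions, we obtain
\begin{equation}
\big\|[\hat u(l+\tfrac12)-\hat R]\,1_{\{K\le E\}}\big\|\le\Lambda^2\epsilon_0\quad(l<l_0).
\label{approx}
\end{equation}

Next we show that, on the whole rectangle,
\begin{equation}
\|\hat u(\nu)\|\le3.6\,e^{y|\im\nu|}.
\label{growth}
\end{equation}
Write $q=r+a$ and $w_s(q)=\frac12\Lambda^2W(r,a)$. Then
\begin{align}
W&=U(q)+\tfrac32a(q^{-2}-1),\\
\partial_aW&=D(q)-\frac{3a}{q^3},\quad D(q)=\frac{(q-1)^2(2q+1)}{2q^2}.
\end{align}
The shift by $a$ has removed the term linear in $q-1$. This expresses the averaging of the moment of inertia over a vibration.

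For $|r-1|\le0.151$, the real part $q_1=r+a_1$ lies in $[0.848,1.152]$. There $0\le D(q_1)\le1.12\,U(q_1)$, and
\begin{align}
|\partial_a^2W|&=|1-4q^{-3}+9aq^{-4}|<8,\\
|\partial_a^3W|&=|21q^{-4}-36aq^{-5}|<41 .
\end{align}
Taylor's formula in $i\beta$ gives
\begin{align}
|\re W-U(q_1)|&\le0.6\,\alpha,\\
|\im W-\beta D(q_1)|&\le4.93\,\alpha|\beta| .
\end{align}
Since $\alpha\Lambda^2/2=5N^2/6$ and $\hat p^2\ge0$, every expectation value $z$ of $\hat k$ has $\im z=\beta J$, with
\begin{equation}
-5N^2\le J\le1.12\,\re z+5N^2 .
\label{sector}
\end{equation}

For $\beta\neq0$ this region is a sector of the $z$ plane. We use the theorem of Crouzeix and Delyon \cite{CD}: if an m-sectorial operator has its numerical range in a sector, and $\Phi$ is bounded and analytic there, then $\|\Phi(\hat k)\|\le(2+2/\sqrt3)\sup|\Phi|$, the supremum being taken over the sector. For $\beta=0$ the spectral theorem suffices.

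It remains to bound a scalar function. Because $g$ is a step function convolved with a Gaussian, $|g(z)|\le g(\re z)\,e^{(\im z)^2/500\Lambda}$. From $\im s=3\Lambda^2\beta/4$ and the definition of $t_*$,
\begin{align}
\ln\big|e^{-itz}e^{i(t_c-t)s}\big|\le{}&t|\beta|\,\big|J-\tfrac9{16}E\big|\nonumber\\
&+2.1N|t-t_*|\,|\im\nu| .
\label{expo}
\end{align}
For $\re z\le E+2\Lambda$ we have $|\im z|\le7.4\sqrt\Lambda$, so $|g|\le1.12$, and
\begin{equation}
\big|J-\tfrac9{16}E\big|\le\tfrac9{16}E+2.24\Lambda+5N^2 .
\label{Jb}
\end{equation}
For $X\equiv\re z-E-\Lambda>\Lambda$ we have $|\im z|\le X/25$, so $|g|\le e^{-X/501}$. This outweighs the additional growth of (\ref{expo}), which is at most $22X/\Lambda$. Finally, each of the two factors $\hat\Theta e^{\pm ia\hat p}$ has norm at most $e^{|\beta|\Lambda/4}$. Combining (\ref{abound}), (\ref{expo}) and (\ref{Jb}) with $t\le1.6$ gives (\ref{growth}), with $y$ as in (\ref{y}).

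\subsection{Angular motion: finite range}
\label{range}

We need an elementary fact. Let $\nu_0$ and $N>2\lambda$ be integers. Suppose that $\hat u$ is analytic for $|\re\nu-\nu_0|\le N$, $|\im\nu|\le\lambda$, satisfies (\ref{growth}) there for some $y\ge0$, and has norm at most one for real $\nu$. Let $Y=y+m$, and let $\delta_1$ be the first term of (\ref{delta}). Then there is a function $\hat F(\nu)$, with Fourier transform supported in $[-Y,Y]$, such that for all $\nu\in\mathbb Z+\frac12$
\begin{align}
\|\hat F\|&\le1+\delta_1,\nonumber\\
\|\hat F-\hat u\|&\le\delta_1\quad{\rm if}\ |\nu-\nu_0|\le N-2\lambda,\label{band}\\
\|\hat F\|&\le\delta_1\quad{\rm if}\ |\nu-\nu_0|>N .\nonumber
\end{align}

To prove it, take $\nu_0=0$. Let $\chi$ be the indicator of $|\nu|\le N-\lambda$ convolved with a normalized Gaussian of variance $\lambda/m$. Then $1-\chi\le e^{-m\lambda/2}$ for $|\nu|\le N-2\lambda$, and $\chi(\pm N)\le\frac12e^{-m\lambda/2}$. For $|h|\le\lambda$ we also have $|\chi(\nu+ih)|\le\chi(\nu)e^{m|h|/2}$. Set
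\begin{equation}
\hat F(\nu)=\int_{-N}^N\chi(\nu')\hat u(\nu')\frac{\sin Y(\nu'-\nu)}{\pi(\nu'-\nu)}\,d\nu' .
\end{equation}
Split the sine into exponentials, and move each to the half of the boundary of the rectangle on which it decays. The pole contributes $\chi(\nu)\hat u(\nu)$ if $|\nu|<N$, and nothing otherwise. We have $|\nu'-\nu|\ge\lambda$ on the horizontal sides and $|\nu'-\nu|\ge\frac12$ on the vertical ones. The boundary therefore contributes at most
\begin{equation}
\frac{3.6}{2\pi}\Big(\frac{4N}\lambda+\frac8m\Big)e^{-m\lambda/2}.
\end{equation}
Adding the error $1-\chi$ gives (\ref{band}).

We apply this, with $\nu_0=0$, to the function $\hat u$ of the previous subsection. As $\hat u$ is even, we may replace $\hat F$ by its even part. With $\hat\nu=(\hat L^2+1/4)^{1/2}$, the operator $\hat F(\hat\nu)$ is then a superposition of radial operators multiplied by $\cos(\theta\hat\nu)$, with $|\theta|\le Y$.

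Now $\cos(\theta\hat\nu)$ solves the wave equation $(\partial_\theta^2+\hat L^2+\frac14)f=0$ on the unit sphere, whose propagation speed is one. It enlarges supports by an angle of at most $|\theta|$, and so $\hat F(\hat\nu)$ enlarges them by at most $Y$. This use of the wave equation follows Ref.~\cite{CGT}. Since $\theta_0+Y\le\pi/2$, only the part of $\hat C\psi$ outside the cone can reach $x<0$:
\begin{equation}
\|\hat 1_-\hat F\hat C\psi\|\le(1+\delta)\sqrt{p_2}.
\end{equation}
The operator $\hat C$ commutes with $\hat l$ and $\hat K$, so (\ref{approx}) and (\ref{band}) give
\begin{equation}
\|(\hat R-\hat F)\hat C\psi\|\le\delta+(2+\delta)\sqrt{p_1}.
\end{equation}
The sum of these two inequalities proves Eq.~(\ref{main}).

\subsection{Scaling of the error}
\label{scaling}

The same argument controls $\hat C$. Take $\lambda=\lfloor\sqrt\Lambda/16\rfloor$, $l_c=16\lambda$, $E=\Lambda^{3/2}/16$ and $|t-t_*|\le0.02/\sqrt\Lambda$. Suppose that the released state $\psi$ violates each of the conditions
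\begin{equation}
\angle({\bf r},x)\le0.5,\qquad|l-l_c|<l_c/8,\qquad K\le E
\label{box}
\end{equation}
with probability at most $p$. Then, for large $\Lambda$,
\begin{equation}
1-\mathcal F=O\big(p+e^{-\sqrt\Lambda/80}\big).
\label{asym}
\end{equation}

Indeed, as a function of $\nu=l+1/2$, the phase $\hat C$ satisfies the hypotheses of Sec.~\ref{range} with $\nu_0=l_c$, $N=4\lambda$ and $y=\pi(8\lambda+1)/(64\lambda+2)\to\pi/8$. Take $m=0.2$, and use the even function $\hat F(\nu)+\hat F(-\nu)$. By (\ref{band}) it differs from $\hat C$ by at most $2\delta_1$ on the window of $l$. Hence $\sqrt{p_2}=O(\sqrt p+e^{-\lambda/10})$ for $\theta_0=1.1$. Now apply (\ref{main}) with $l_0=18\lambda$ and $m=0.2$. Equation (\ref{y}) gives $y\le0.24+O(\Lambda^{-1/2})$, so the angular condition holds and (\ref{asym}) follows.

The region (\ref{box}) accommodates of order $\sqrt\Lambda$ quanta in each of the three relative modes. The constants in (\ref{asym}) are not optimized, and for actual ions one should use (\ref{main}) directly.

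\subsection{Trap parameters and sensitivity}
\label{sens}

An ideal Penning trap realizes our Hamiltonian exactly. In the frame rotating at half the cyclotron frequency $\omega_c$, it is a harmonic trap of radial frequency $(\omega_c^2/4-\omega_z^2/2)^{1/2}$. It is thus isotropic for $\omega_z=\omega_c/\sqrt6$. A Paul trap realizes the model only in the pseudopotential approximation.

For $^9$Be$^+$ at $4.5$~T one finds $\omega=2\pi\times3.13$~MHz, $d=4.30~\mu$m, $B=380~{\rm s}^{-1}$ and $\Lambda=5.17\times10^4$. The rotation lasts $4.1$~ms, comparable to the $3$~ms pulse of Ref.~\cite{Aolita}. Choose $E=36\Lambda$, which admits about twenty stretch phonons. With $l_0=150$, $\lambda=55$, $m=0.42$, $\theta_0=0.5$ and $t=t_*$, we get $y<0.64$ and $\delta<3\times10^{-4}$. Apart from the tails $p_1$ and $p_2$, the proven infidelity is then below $10^{-7}$. The cone allows each ion a displacement of $1~\mu$m, far outside the Lamb-Dicke regime of optical gates.

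The rest of this subsection consists of normal-mode estimates, which are not part of the proof. A thermal libration has $\Delta\theta\,\Delta l=\bar n+1/2$, and $\hat C$ increases its angular variance to $\Delta\theta^2+(\pi\Delta l/2l_c)^2$. The best pinning strength makes this $\pi(\bar n+1/2)/l_c$. Each stretch phonon adds a drift of $2\pi l_c/(\sqrt3\Lambda)$. For $l_c=200$ and $\bar n=3$, roughly the Doppler limit, the width is $0.23$~rad and the drift is $0.014$~rad per phonon. The plane $x=0$ is then more than six standard deviations away.

Technical imperfections would therefore dominate. An axial detuning $\Delta\omega$ gives a drift of about $\pi(\Lambda/2l_c)^2\Delta\omega/\omega$ per out-of-plane phonon, which calls for $\Delta\omega/\omega\lesssim10^{-6}$. Uniform electric noise acts only on the center of mass, but gradient noise must be unlikely to change $l$ during the gate. The ambient diffusion of $2$ to $20\,\hbar^2$/ms measured in a surface Paul trap \cite{Glikin} is orders of magnitude too large, so a much larger or colder trap is needed. A long computation also requires merging and splitting of crystals, and recooling to keep $p_1$ and $p_2$ small. We have not analyzed these steps, and we make no claim to match present laser or microwave gates in speed or experimental fidelity.

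\section{Conclusion}
\label{concl}

We showed that gates driven by single-ion spin flips cannot be both universal and exactly confined to the DFS, and that the free rotation of two identical ions removes this obstruction. With single-ion frequency shifts it gives a universal set for the pair code. By itself it gives one for the code that resists all collective noise. In both cases the output is independent of the collective noise acting on the qubits. The gate applies to clock states and involves no Lamb-Dicke parameter. In an isotropic harmonic trap, with the Coulomb interaction treated exactly, its error is bounded by the tails of the motional state plus an exponentially small term.

\end{document}
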